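\documentclass[11pt, oneside, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{Ramsey's theorem and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be an infinite set and $k\geq 2$. Evans and Pastori studied a non-split extension $\Gamma_k$ of $\Z_2^{[\Om]^k}$ by $\Sym(\Om)$ and determined its minimal closed subgroups projecting onto $\Sym(\Om)$. We give a short elementary proof of their theorem, uniform in $k$. It rests on Ramsey's theorem, compactness, and an identity for the permutations of three letters. It needs neither cohomology nor the submodule structure of the kernel.
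\end{abstract}

\section{Introduction and background on finite covers}

Finite covers originate in model theory, but many questions about them concern only closed permutation groups and can be treated without any logic. This note is about one such question. We first recall the terminology, for which \cite{EMI} is a general reference.

Symmetric groups carry the topology of pointwise convergence. Let $G$ be a closed permutation group on a set $W$. A \emph{finite cover} of $\langle W;G\rangle$ consists of a surjection $C\to W$ with finite fibres and a closed group $\Gamma\leq\Sym(C)$ which permutes the fibres and induces $G$ on $W$. Its \emph{kernel} $K$ is the kernel of $\Gamma\to G$. A subgroup of $\Gamma$ is \emph{full} if it is closed and maps onto $G$. It is \emph{minimally full} if it is minimal among full subgroups.

On the fibre over $w\in W$, the stabilizer of that fibre induces the \emph{fibre group} $F(w)$, and $K$ induces the \emph{binding group} $B(w)$. There is a resulting \emph{canonical homomorphism} $G_w\to F(w)/B(w)$. The cover is \emph{free} if $K=\prod_w B(w)$. For transitive $G$, these data determine a free cover up to isomorphism (\cite{EMI}, Lemma 2.1.2), and the other covers with the same data occur among its full subgroups.

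From now on $\Om$ is an infinite set, $G=\Sym(\Om)$, and $k\geq 2$. We write $[X]^k$ for the set of $k$-element subsets of $X$, and $\Z_n$ for the integers modulo $n$.

\begin{defn}\label{def}
The group $\Gamma_k$ is the group of the free finite cover of $\langle[\Om]^k;G\rangle$ whose fibre groups are $\Z_4$ acting regularly, whose binding groups are $\Z_2$, and whose canonical homomorphism at $w$ sends $g$ to the sign of $g|_w$.
\end{defn}

The kernel of this cover is $K_k\cong\Z_2^{[\Om]^k}$. There is a natural $G$-homomorphism $\alpha_{2,k}:K_2\to K_k$, given by
\begin{equation}\label{alpha}
(\alpha_{2,k}f)(w)=\sum_{e\in[w]^2}f(e).
\end{equation}
Our aim is a new proof of the following, which is Theorem 1.2 of \cite{EP}.

\begin{theorem}[Evans and Pastori]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] The only full subgroup of $\Gamma_2$ is $\Gamma_2$ itself.
\item[(ii)] For each $k\geq2$, the map $\alpha_{2,k}$ extends to a continuous homomorphism $\gamma_{2,k}:\Gamma_2\to\Gamma_k$. A subgroup of $\Gamma_k$ is minimally full if and only if it is conjugate in $\Gamma_k$ to $\gamma_{2,k}(\Gamma_2)$.
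\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{EP}. It relies on the continuous cohomology of Evans and Hewitt \cite{EH}, on Gray's description of the submodules of permutation modules for $G$ \cite{Gr}, and on first cohomology groups computed by Evans and Gray \cite{EG}. For $k\geq3$ it also maps $\Gamma_k$ into a larger $\Gamma_\ell$, chosen by a calculation with binomial coefficients. None of this is used here. We show directly that every full subgroup contains a conjugate of $\gamma_{2,k}(\Gamma_2)$ (Theorem \ref{contains}), and both parts of Theorem \ref{main} follow at once.

Apart from compactness of products of finite sets, the one outside result in the argument is Ramsey's theorem \cite{Ra}: \emph{if $X$ is infinite and $[X]^m$ is coloured with finitely many colours, then $[Y]^m$ is monochromatic for some infinite $Y\subseteq X$.} By iteration, one set $Y$ can be found for finitely many colourings, with different values of $m$.

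Several ingredients have precedents. The groups and maps of Sections \ref{construction} and \ref{lifting} are those of \cite{EP}, written inside a wreath product. Lemma \ref{straight} is an instance of the argument by which Pestov \cite{Pe} proved that $\Aut(\mathbb{Q},<)$ is extremely amenable; see also \cite{KPT}. Using Ramsey's theorem to make a given map behave regularly, as in Lemma \ref{transp}, is the idea behind the canonical functions of \cite{BPT}. The generators in Lemma \ref{gens} are analogues of Artin's braid generators (compare the mod 4 braid group in \cite{Na}), and Lemma \ref{three} is a classical cancellation (cf.\ \cite{Ja}, Section 4). What is new is their combination, particularly in Lemma \ref{transp}.

\section{The free covers and their finite restrictions}

\subsection{Explicit construction of $\Gamma_k$}\label{construction}

Fix a linear order on $\Om$ with no greatest element. The group $G$ acts on $\Z_4^{[\Om]^k}$ by $(gf)(w)=f(g^{-1}w)$. Form the wreath product
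\[
\Pi_k=\Z_4^{[\Om]^k}\rtimes G,\qquad (f,g)(f',g')=(f+gf',gg').
\]
It acts as a closed permutation group on $\Z_4\times[\Om]^k$ by
\[
(f,g)(x,w)=(x+f(gw),gw),
\]
and the resulting topology on $\Pi_k$ is the product topology.

Let $\eps(g,w)$ be the number of pairs in $w$ whose order is reversed by $g$. Let $\Gamma_k$ consist of those $(f,g)\in\Pi_k$ for which
\begin{equation}\label{parity}
f(gw)\equiv\eps(g,w)\pmod 2
\end{equation}
for all $w\in[\Om]^k$. Since $\eps(gg',w)\equiv\eps(g,g'w)+\eps(g',w)\pmod 2$, this is a subgroup, and it is clearly closed. It maps onto $G$, and its kernel is the compact group $K_k=\{0,2\}^{[\Om]^k}$.

If $gw=w$, then $(f,g)$ translates the fibre over $w$ by $f(w)$, whose parity is that of the permutation $g|_w$. So this is the cover of Definition \ref{def}. It is also the permutation group constructed in Section 4.3 of \cite{EP}.

\subsection{Lifting $\alpha_{2,k}$}\label{lifting}

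Formula (\ref{alpha}) defines a continuous $G$-homomorphism $\alpha:\Z_4^{[\Om]^2}\to\Z_4^{[\Om]^k}$. Hence
\[
\gamma:\Pi_2\to\Pi_k,\qquad \gamma(f,g)=(\alpha f,g),
\]
is a continuous homomorphism. It is the identity when $k=2$.

\begin{prop}\label{lift}
The restriction $\gamma_{2,k}$ of $\gamma$ to $\Gamma_2$ extends $\alpha_{2,k}$, and its image $\Delta_k$ is a full subgroup of $\Gamma_k$.
\end{prop}

\begin{proof}
The first claim is immediate. We have $\Delta_k\leq\Gamma_k$ because $\eps(g,w)=\sum_{e\in[w]^2}\eps(g,e)$, and $\Delta_k$ maps onto $G$ because $\Gamma_2$ does. Suppose a net $(\alpha f_i,g_i)$, with $(f_i,g_i)\in\Gamma_2$, converges to $(f,g)$. By compactness we may assume that $f_i$ converges to some $f'$. Then $(f',g)\in\Gamma_2$ and $\alpha f'=f$. So $\Delta_k$ is closed.
\end{proof}

The choice of order on $\Om$ does not matter. If $y\in\Z_4^{[\Om]^2}$ is the indicator function of the pairs on which a second order differs from ours, then changing the order conjugates $\Gamma_2$ by $(y,1)$, and conjugates both $\Gamma_k$ and $\Delta_k$ by $\gamma(y,1)$.

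\subsection{Restriction to finite sets}

In what follows $A$ and $B$ denote finite subsets of $\Om$. For $\pi=(f,g)\in\Pi_k$ we write $\pi A$ for $gA$. Two elements $(f,g)$ and $(f',g')$ \emph{agree on $A$} if $g=g'$ on $A$ and $f=f'$ on $[gA]^k$. This just says that they act in the same way on $A$ and on the fibres over $[A]^k$. Note that $\gamma$ preserves agreement on $A$.

A subgroup $H$ \emph{realizes $\pi$ on $A$} if some element of $H$ agrees with $\pi$ on $A$. A full subgroup $H\leq\Gamma_k$ obeys three rules.
\begin{enumerate}
\item[(R1)] If $H$ realizes $\pi$ on $A$ and $\pi'$ on $\pi A$, then it realizes $\pi'\pi$ on $A$ and $\pi^{-1}$ on $\pi A$.
\item[(R2)] If $H$ realizes $(f,1)$ on $A$, then it realizes $(gf,1)$ on $gA$, for every $g\in G$.
\item[(R3)] If $H$ realizes $\pi$ on all sufficiently large finite sets, then $\pi\in H$.
\end{enumerate}
Rule (R1) is clear, (R2) follows on conjugating by an element $(z,g)$ of $H$, and (R3) holds because $H$ is closed.

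Let $u_a$ and $u_{ab}$ in $\Z_4^{[\Om]^k}$ be the indicator functions of the $k$-sets containing $a$, and containing both $a$ and $b$, respectively. Let $\delta_{ab}\in\Z_4^{[\Om]^2}$ be the indicator function of the single pair $\{a,b\}$, and put
\[
\sigma_{ab}=(\delta_{ab},(a\,b))\in\Pi_2,\qquad\mbox{so that}\qquad \gamma(\sigma_{ab})=(u_{ab},(a\,b)).
\]

\begin{lemma}\label{gens}
Every $\pi\in\Gamma_2$ agrees on $A$ with a product $(0,g)\sigma_1\cdots\sigma_r$, where $g$ is increasing on $A$ and each $\sigma_i$ is of the form $\sigma_{ab}$ with $a,b$ consecutive in $A$.
\end{lemma}

\begin{proof}
Choose $g\in G$ mapping $A$ increasingly onto $\pi A$. Then $(0,g)^{-1}\pi$ stabilizes $A$ and satisfies (\ref{parity}) for $w\in[A]^2$. So it restricts to an element of the finite group $\Gamma_2(A)$, defined like $\Gamma_2$ with $A$ in place of $\Om$. The $\sigma_{ab}$ with $a,b$ consecutive in $A$ also restrict to elements of $\Gamma_2(A)$, and they generate it. Indeed, their images generate $\Sym(A)$, and the conjugates of their squares $(2\delta_{ab},1)$ generate the kernel $\{0,2\}^{[A]^2}$.
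\end{proof}

\begin{lemma}\label{three}
Let $a,b,c\in\Om$ be distinct. In the group ring $\Z G$, put $\tau=(a\,b)$ and $T=1-(a\,c)-(b\,c)$. Then $T(1-\tau)z=0$ for every $z\in\Z_4^{[\Om]^k}$.
\end{lemma}

\begin{proof}
Multiplying out gives $T(1-\tau)=\sum_s\sgn(s)s$, summed over the six permutations $s$ of $\{a,b,c\}$. Any set $w$ contains two of $a,b,c$ or omits two of them, so it is fixed by a transposition $\rho$ of these letters. When $\sum_s\sgn(s)sz$ is evaluated at $w$, the terms for $s$ and $\rho s$ cancel.
\end{proof}

\section{Full subgroups of $\Gamma_k$}

In view of Lemma \ref{gens}, there are two kinds of element to realize in a conjugate of a given full subgroup. We treat them in turn.

\subsection{Increasing maps}

Say that $H\leq\Gamma_k$ is \emph{straight on $B$} if it realizes $(0,g)$ on $A$ whenever $g\in G$ is increasing on $A$ and $A\cup gA\subseteq B$. Say that $H$ is \emph{straight} if it is straight on every finite set.

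\begin{lemma}\label{straight}
Every full subgroup $H\leq\Gamma_k$ has a straight $K_k$-conjugate.
\end{lemma}

\begin{proof}
Fix $B$, and let $n=|B|$. We first show that $H$ is straight on some set of size $n$. For each $m\leq n$ fix an $m$-set $A_m$. For every $m$-set $A$, choose $h_A=(f_A,g_A)\in H$ such that $g_A$ maps $A$ increasingly onto $A_m$, and colour $A$ by the restriction of $f_A$ to $[A_m]^k$. By Ramsey's theorem there is an $n$-set $B'$ in which subsets of equal size have equal colour. If $g$ is increasing on $A$ and $A\cup gA\subseteq B'$, then $h_{gA}(0,g)$ agrees with $h_A$ on $A$. So $(0,g)$ agrees on $A$ with $h_{gA}^{-1}h_A\in H$. Thus $H$ is straight on $B'$.

Now take $h=(f,g)\in H$ such that $g$ maps $B'$ increasingly onto $B$. By (\ref{parity}), $f$ is even on $[B]^k$. So there is $\kappa\in K_k$ such that $\kappa h$ agrees with $(0,g)$ on $B'$. Conjugating by $\kappa h$, we see that $\kappa H\kappa^{-1}=(\kappa h)H(\kappa h)^{-1}$ is straight on $B$.

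Therefore the set $Z_B$ of all $\kappa\in K_k$ for which $\kappa H\kappa^{-1}$ is straight on $B$ is non-empty. It is closed, since membership depends only on the values of $\kappa$ on $[B]^k$. Also $Z_{B_1\cup B_2}\subseteq Z_{B_1}\cap Z_{B_2}$. As $K_k$ is compact, some $\kappa$ lies in every $Z_B$.
\end{proof}

\subsection{Transpositions}

\begin{lemma}\label{transp}
Let $H\leq\Gamma_k$ be full and straight. If $|A|\geq k$ and $a,b$ are consecutive in $A$, then $H$ realizes $(u_{ab},(a\,b))$ on $A$.
\end{lemma}

\begin{proof}
Choose $c>\max A$, put $B=A\cup\{c\}$, and let $\tau$ and $T$ be as in Lemma \ref{three}. We first claim that
\begin{equation}\label{claim}
\mbox{if $(f,\tau)\in H$, then $H$ realizes $(Tf,\tau)$ on $A$.}
\end{equation}
As $a,b$ are consecutive in $B$, the transposition $\tau$ is increasing on $B\setminus\{a\}$. By straightness and (R1), $H$ realizes $(f,1)=(f,\tau)(0,\tau)$ on $B\setminus\{a\}$. Since $(a\,c)$ maps this set onto $A$, rule (R2) shows that $H$ realizes $((a\,c)f,1)$ on $A$. Likewise it realizes $((b\,c)f,1)$ on $A$. Multiplying $(f,\tau)$ on the left by the inverses of these two elements gives (\ref{claim}).

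It remains to choose $f$ well. Start with any $(f_0,\tau)\in H$. Apply Ramsey's theorem to the four colourings $v\mapsto f_0(v\cup s)$ of $[\Om\setminus\{a,b\}]^{k-|s|}$, where $s\subseteq\{a,b\}$. This gives an infinite set $I\subseteq\Om\setminus\{a,b\}$ such that, for $w\subseteq I\cup\{a,b\}$, the value $f_0(w)$ depends only on $w\cap\{a,b\}$. Hence there are constants in $\Z_4$ with
\[
f_0=\lambda_0+\lambda_1u_a+\lambda_2u_b+\lambda u_{ab}\quad\mbox{on }[I\cup\{a,b\}]^k.
\]
The element $(f_0,\tau)$ agrees with $(\lambda_0,1)$ on every finite subset of $I$. So $(\lambda_0,1)\in H$ by (R2) and (R3), and after multiplying by its inverse we may assume that $\lambda_0=0$.

Take $(z,g)\in H$ such that $g$ fixes $a$ and $b$, and $g^{-1}B\subseteq I\cup\{a,b\}$. Then $H$ contains
\[
(z,g)(f_0,\tau)(z,g)^{-1}=(f,\tau),\qquad\mbox{where } f=gf_0+(1-\tau)z.
\]
By Lemma \ref{three}, the unknown function $z$ disappears on applying $T$; that is, $Tf=T(gf_0)$. On $[B]^k$ we have $gf_0=\lambda_1u_a+\lambda_2u_b+\lambda u_{ab}$. Moreover
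\[
Tu_a=Tu_b=-u_c,\qquad Tu_{ab}=u_{ab}-u_{bc}-u_{ac}.
\]
Since $c\notin A$, it follows that $Tf=\lambda u_{ab}$ on $[A]^k$.

By (\ref{claim}), $H$ realizes $(\lambda u_{ab},\tau)$ on $A$. Applying (\ref{parity}) to a $k$-subset of $A$ containing $a$ and $b$ shows that $\lambda$ is odd. So either $(\lambda u_{ab},\tau)$ or its inverse $(-\lambda u_{ab},\tau)$ is the required element.
\end{proof}

\subsection{Minimally full subgroups of $\Gamma_k$}

\begin{theorem}\label{contains}
For $k\geq2$, every full subgroup of $\Gamma_k$ contains a $K_k$-conjugate of $\Delta_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{straight} it is enough to show that a straight full subgroup $H$ contains $\Delta_k$. Let $\pi\in\Gamma_2$ and $|A|\geq k$. By Lemma \ref{gens}, $\gamma(\pi)$ agrees on $A$ with a product $(0,g)\gamma(\sigma_1)\cdots\gamma(\sigma_r)$. The first factor is realized on $A$ by straightness. The others stabilize $A$, and are realized on $A$ by Lemma \ref{transp}. So $H$ realizes $\gamma(\pi)$ on $A$ by (R1), and $\gamma(\pi)\in H$ by (R3).
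\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Delta_2=\Gamma_2$, part (i) is the case $k=2$ of Theorem \ref{contains}.

For (ii), Proposition \ref{lift} provides $\gamma_{2,k}$ and shows that $\Delta_k$ is full. If $H\leq\Delta_k$ is full, then $\gamma_{2,k}^{-1}(H)$ is full in $\Gamma_2$, so $H=\Delta_k$ by (i). Hence $\Delta_k$ is minimally full, and so are its conjugates. Conversely, a minimally full subgroup contains a conjugate of $\Delta_k$ by Theorem \ref{contains}, and so is equal to it.
\end{proof}

We also recover the description in \cite{EP} of all the full subgroups.

\begin{cor}
The map $H\mapsto H\cap K_k$ induces a bijection from the conjugacy classes of full subgroups of $\Gamma_k$ to the closed $G$-submodules of $K_k$ containing $\alpha_{2,k}(K_2)$.
\end{cor}

\begin{proof}
If $H$ is full, then $N=H\cap K_k$ is a closed submodule, unchanged by conjugating $H$. By Theorem \ref{contains} we may assume that $\Delta_k\leq H$. Then $H=N\Delta_k$, and $N$ contains $\Delta_k\cap K_k=\alpha_{2,k}(K_2)$. Conversely, if $N$ is a closed submodule containing $\alpha_{2,k}(K_2)$, then $N\Delta_k$ is closed because $N$ is compact. So it is a full subgroup, and it meets $K_k$ in $N$.
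\end{proof}

\end{document}
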